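\documentclass[11pt,letterpaper]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\diff}{\operatorname{diff}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\RM}{\mathcal{RM}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hX}{\widehat X}
\newcommand{\hU}{\widehat U}

\title[A short proof of the Smale conjecture for Seifert spaces]{A short
proof of the Smale conjecture for Seifert fibered spaces with hyperbolic
base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCullough and Soma proved that the identity component of the
diffeomorphism group of a closed orientable Seifert fibered space over a
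hyperbolic orbifold has the homotopy type of a point or a circle. We give a
simpler proof. In the non-Haken case, we show that lifting diffeomorphisms
to a suitable Haken cover is injective on homotopy groups. The only minimal
surfaces needed are closed least area tori and their lifts, and all
homotopy groups are handled by one argument.
\end{abstract}

\maketitle

For a closed smooth manifold $M$, give the diffeomorphism group $\Diff(M)$
the $C^\infty$-topology and write $\diff(M)$ for its identity component.
The purpose of this paper is to give a short proof of the following result
of McCullough and Soma~\cite{ms}.

\begin{maintheorem}
Suppose that the closed orientable $3$-manifold $M$ is Seifert fibered over
a hyperbolic $2$-orbifold. If $\pi_1(M)$ has trivial center, then
$\diff(M)$ is contractible. If the center is infinite cyclic, then
$\diff(M)$ has the homotopy type of $S^1$.
\end{maintheorem}

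The Haken case goes back to Hatcher \cite{ha1,ha2} and Ivanov \cite{iv}.
For the other cases, McCullough and Soma adapted Gabai's work on hyperbolic
$3$-manifolds \cite{ga1,ga2}, building on Soma's proof \cite{so} of Scott's
rigidity theorem \cite{sc}. Bamler and Kleiner \cite{bk1,bk2} have since
treated spherical, hyperbolic and Nil manifolds by singular Ricci flow.
They expect their method to apply to the present manifolds too, but we know
of no written proof of the Main Theorem other than that of \cite{ms}. A
recent survey of the subject is \cite{survey}.

We keep Gabai's basic idea, as \cite{ms} does: a sphere of diffeomorphisms
gives a sphere of Riemannian metrics, this bounds a ball of metrics, and
least area surfaces for these metrics cut out solid tori. Two changes
remove most of the work needed to carry it out.

\begin{enumerate}
\item[1.] In \cite{ms}, the solid tori are cut out by annuli lying over the
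perpendicular bisectors of an orbit in $\HH^2$. The annuli are obtained as
limits of solutions of Plateau problems, the outermost ones require a
second limiting construction, and the topology of the resulting region is
found by the insulator arguments of \cite{so}. We use only the mirrors of a
reflection group. The annuli over these are lifts of closed least area
tori, which serve in \cite{ms} just as barriers. Two of them meet in at
most one circle, and an elementary induction identifies the region that
they cut out.

\item[2.] In \cite{ms}, an extension over the ball is built in $\diff(M)$
one cell at a time. Since $\pi_1(\diff(M))\neq 0$, this needs a local
extension lemma, a separate computation of $\pi_1$, and corrections
organized by maximal trees \cite[Lemma 4.2 and Section 5]{ms}. We take a
null-homotopy that already exists in a Haken cover and compress it into the
solid tori. No obstruction arises, so those three steps disappear.
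\end{enumerate}

Apart from classical topology, we quote the Hatcher--Ivanov theorem and the
standard theory of closed least area surfaces (Theorems~\ref{thm:haken}
and~\ref{thm:tori}), on which \cite{ms} also rests. No result of
\cite{ga1,ga2,ms,so} is assumed, and the geometric structure on $M$ is not
used. Steps modeled on those papers are identified as they occur.

After a sketch in Section~\ref{sec:sketch}, we set up the covering spaces
in Section~\ref{sec:mirrors} and the annuli in Section~\ref{sec:annuli}.
Section~\ref{sec:tori} produces the solid tori, and Section~\ref{sec:proof}
finishes the proof.

\section{Sketch of the proof}\label{sec:sketch}

We will use the Haken case in the following form.

\begin{theorem}[Hatcher \cite{ha1,ha2}, Ivanov \cite{iv}]\label{thm:haken}
Let $N$ be a compact orientable Haken $3$-manifold.
\begin{enumerate}[\rm (i)]
\item If $N$ is closed, then $\pi_n(\diff(N))=0$ for $n\geq 2$, and
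evaluation at a point maps $\pi_1(\diff(N))$ isomorphically onto the center
of $\pi_1(N)$.
\item If $\partial N\neq\emptyset$, then the components of
$\Diff(N\ \mathrm{rel}\ \partial N)$ are contractible.
\end{enumerate}
\end{theorem}

Since $\diff(M)$ has the homotopy type of a CW-complex \cite{pa2}, part (i)
gives the Main Theorem for Haken $M$. Unless the base is a sphere with
three cone points, it contains an essential two-sided simple closed curve,
and the torus over this curve makes $M$ Haken. So \emph{from now on the
base is a sphere with cone points of orders $p\leq q\leq r$, where
$1/p+1/q+1/r<1$}. The center of $\pi_1(M)$ is then infinite cyclic,
generated by a regular fiber, and the fibers are the orbits of an effective
circle action $\varphi\colon S^1\to\diff(M)$.

We will choose coverings $Y\to M'\to M$, where $Y$ is an open solid torus
and $M'$ is closed and Haken. It is enough to show that a map $f\colon
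S^n\to\diff(M)$ is null-homotopic if its lift to $M'$ is. To each metric
$\nu$ on $M$ we attach an open set $U_\nu\subset Y$ that projects
injectively to $M$ and contains unknotted solid tori of $Y$. Fix such a
solid torus $W$ for one metric. The null-homotopy in $M'$ gives a ball of
embeddings $W\to Y$. We deform them into the sets $U_\nu$ for a ball of
metrics, after which they project to embeddings $W\to M$. Thus the
restriction of $f$ to $W$ is null-homotopic, and
Theorem~\ref{thm:haken}(ii) takes care of the complement of $W$.

\section{Mirrors and covering spaces}\label{sec:mirrors}

Let $\Lambda$ be the group generated by the reflections in the sides of a
triangle $\Delta\subset\HH^2$ with angles $\pi/p$, $\pi/q$, $\pi/r$. A
\emph{mirror} is the fixed line of a reflection in $\Lambda$. The mirrors
form a locally finite family, cutting $\HH^2$ into the translates of
$\Delta$. Let $x_0$ be a vertex of $\Delta$ with angle $\pi/r$, and $P$ the
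union of the $2r$ triangles around $x_0$. This is a compact convex polygon
whose sides lie on mirrors. Each triangle meets each $\Lambda$-orbit once,
so $P$ contains no other point of the orbit of $x_0$.

Let $\mathcal L$ be the set of mirrors that miss $x_0$. For
$\ell\in\mathcal L$, let $e_\ell$ be the closed half-plane bounded by
$\ell$ that misses $x_0$, and let $u_\ell$ be the unit vector at $x_0$
pointing to the nearest point of $\ell$. Note that
\begin{equation}\label{eq:acute}
u\cdot u_\ell>0\quad\text{if $u$ is the direction from $x_0$ to a point of
$e_\ell$.}
\end{equation}
The next lemma plays the part of Gabai's no-trilinking
condition~\cite{ga1}.

\begin{lemma}\label{lem:angle}
If $\ell,\ell'\in\mathcal L$ and the angle $\alpha$ between $u_\ell$ and
$u_{\ell'}$ is at least $2\pi/3$, then $e_\ell\cap e_{\ell'}=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{eq:acute}, neither half-plane contains the other, so it suffices
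to show that the lines are disjoint. They miss $\Int P$, so their distances
$a,a'$ from $x_0$ are at least the altitude $d$ of $\Delta$ from $x_0$.
Suppose that they cross at an angle $\theta\leq\pi/2$. Then
$\theta\geq\pi/r$. In the hyperboloid model, $\ell$ has unit normal
$(\sinh a,\,u_\ell\cosh a)$, and similarly for $\ell'$, so
\begin{equation}\label{eq:cross}
\cos\frac\pi r\geq\cos\theta
=|\sinh a\sinh a'-\cosh a\cosh a'\cos\alpha|\geq\frac32\cosh^2d-1.
\end{equation}

If $p\geq3$, then $r\geq4$, and the altitude cuts off a right triangle with
angle at most $\pi/8$ at $x_0$ and other acute angle at most $\pi/3$. Hence
$\cosh d\geq\cos(\pi/3)/\sin(\pi/8)>1.3$. If $p=2$, then $\cosh
d=\cos(\pi/q)/\sin(\pi/r)$. This gives the same bound when $q=3$ and
$r\geq8$. When $q\geq4$ we have $r\geq5$, and it gives $\cosh
d\geq\cos(\pi/4)/\sin(\pi/5)>1.2$. In all these cases the right side of
\eqref{eq:cross} exceeds $1$. There remains $(2,3,7)$, for which $\cosh
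d>1.15$ and the right side exceeds $0.98>\cos(\pi/7)$.
\end{proof}

The orientation-preserving subgroup $G$ of $\Lambda$ is the quotient of
$\pi_1(M)$ by its center. It is therefore the deck group of a covering
$\hX\to M$, and the Seifert fibration lifts to a $G$-equivariant circle
bundle $\sigma\colon\hX\to\HH^2$. Thus $\hX\cong\HH^2\times S^1$. Distances
in $\hX$ will refer to a fixed $G$-invariant metric.

Let $G_0$ be the stabilizer of $x_0$ in $G$, a cyclic group of order $r$.
As $\Lambda$ is virtually torsion-free and residually finite, it has a
torsion-free normal subgroup $\Gamma\subset G$ of finite index so large
that the surface $F=\HH^2/\Gamma$ has $\chi(F)\leq-r$. Put
\[
X=\hX/\Gamma,\qquad Y=\hX/G_0,\qquad M'=\hX/\Gamma G_0,
\]
and let $\rho\colon Y\to M$ be the covering map. Then $X$ is a principal
circle bundle over $F$, and $Y$ is an open solid torus. The base of $M'$
has Euler characteristic $\chi(F)/r\leq-1$, so it is not a sphere with
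three cone points. Hence $M'$ is Haken.

Each $f\in\diff(M)$ has a lift $\widehat f$ to $\hX$ that commutes with
$G$, obtained by lifting an isotopy from the identity. It is unique because
$G$ has trivial center. It depends continuously on $f$ and moves points a
bounded distance. It induces a diffeomorphism $\widetilde f$ of $Y$ and one
of $M'$, and the latter defines a continuous homomorphism
\[
\lambda\colon\diff(M)\longrightarrow\diff(M').
\]
Since $\Gamma G_0$ also has trivial center, the elements of $\diff(M')$
lift continuously to $Y$ in the same way, and $\lambda(f)$ lifts to
$\widetilde f$.

\section{Least area annuli over the mirrors}\label{sec:annuli}

The reflection in a mirror $\ell$ normalizes $\Gamma$, so it induces a
reflection of $F$. The image of $\ell$ is a component of its fixed set,
hence a simple closed geodesic, and over this lies an embedded
incompressible torus $T_\ell\subset X$. Being axes of elements of $\Gamma$,
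distinct mirrors have no common endpoint. So for every $C$ their closed
$C$-neighborhoods have compact intersection.

The group $\pi_1(X)$ contains no Klein bottle group, because such a
subgroup would have cyclic image in $\Gamma$ and central kernel, and would
be abelian. So an incompressible torus cannot double cover a one-sided
surface in $X$, and the standard results on least area surfaces read as
follows.

\begin{theorem}\label{thm:tori}
Fix a mirror $\ell$, and let $\nu$ be a Riemannian metric on $X$.
\begin{enumerate}[\rm (i)]
\item The homotopy class of $T_\ell\to X$ contains an immersion of least
$\nu$-area \cite{sy,su}. Every such immersion is an embedding
\cite[Theorem 5.1]{fhs}, whose image is isotopic to $T_\ell$
\cite[Corollary 5.5]{wa}. Two such images are equal or disjoint
\cite[Theorem 6.2]{fhs}.
\item If $T$ is such a least area torus and $T^*\to T$ is a finite
covering, then $T^*\to X$ has least area in its homotopy class
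\cite[Section 3]{fhs}.
\item If $\nu_m\to\nu$ smoothly and $T_m$ is such a torus for $\nu_m$, then
a subsequence of the $T_m$ converges smoothly, with multiplicity one, to
such a torus for $\nu$.
\end{enumerate}
\end{theorem}

Part (iii) is the usual consequence of Schoen's curvature estimate for
stable surfaces \cite{sch}. The $T_m$ have bounded area and bounded second
fundamental form, so after reparameterization a subsequence converges
smoothly to an immersed torus. The limit has least $\nu$-area in the given
class, and is embedded by (i).

Let $\RM(M)$ be the convex space of Riemannian metrics on $M$, with the
$C^\infty$-topology. Lift $\nu\in\RM(M)$ to $X$, and let $T$ be a least
area torus isotopic to $T_\ell$. An ambient isotopy from $T_\ell$ to $T$
lifts to the flow of a bounded time-dependent vector field on $\hX$. This
carries $\sigma^{-1}(\ell)$ to a properly embedded open annulus $A$, the
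unique component of the preimage of $T$ at finite Hausdorff distance from
$\sigma^{-1}(\ell)$. We call $A$ a \emph{$\nu$-annulus for $\ell$}. Each of
its two closed sides is at finite Hausdorff distance from the preimage of
one of the half-planes bounded by $\ell$, and we say that it
\emph{corresponds} to that half-plane. An element $g\in G$ takes
$\nu$-annuli for $\ell$ to $\nu$-annuli for $g\ell$, respecting this
correspondence.

\begin{lemma}\label{lem:annuli}
The $\nu$-annuli have the following properties.
\begin{enumerate}[\rm (i)]
\item Two $\nu$-annuli for the same mirror are equal or disjoint. Two for
different mirrors are disjoint or meet transversely in one essential
circle.
\item If $\nu_m\to\nu$ and $A_m$ is a $\nu_m$-annulus for $\ell$, then
along a subsequence $A_m=h_m(A)$, where $A$ is a $\nu$-annulus for $\ell$
and the $h_m$ are diffeomorphisms of $\hX$ converging uniformly to the
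identity.
\item For $\nu$ in a given compact set, there is a constant $C$ such that
$\sigma$ maps each side of each $\nu$-annulus into the $C$-neighborhood of
the corresponding half-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) and the first assertion of (i) follow from Theorem~\ref{thm:tori}
by lifting. Since there are finitely many $G$-orbits of mirrors, a sequence
of annuli violating (iii) could be taken to belong to a single mirror, and
this would contradict (ii).

The second assertion of (i) is the one-line property of least area tori
\cite[Section 6]{fhs}, also exploited in \cite{sc}. We recall the argument.
The intersection of the two annuli $A,A'$ is compact. By the local
structure of intersections of minimal surfaces, it is a disjoint union of
circles and a finite graph, whose vertices are the tangencies and have
valence at least four. Suppose that it is neither empty nor one essential
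circle. Then it contains an inessential simple closed curve, or else two
essential ones with at most one common point. (Two distinct simple closed
curves with more common points contain a theta graph, and hence an
inessential curve.) These curves bound regions $R\subset A$ and
$R'\subset A'$ which are both disks, both annuli, or both annuli pinched at
a point.

Say that the area of $R'$ is at most that of $R$. The covering $A\to T$
factors through a finite cover $T^*$ of $T$ in which $R$ embeds. Alter the
map $T^*\to X$ by substituting $R'$ for $R$. Since $\hX\simeq S^1$, this
preserves the homotopy class, after we reparameterize $R'$ by Dehn twists
if it is an annulus. The area has not increased, and the new map has a
crease along $\partial R$. Rounding the crease lowers the area, contrary to
Theorem~\ref{thm:tori}(ii).
\end{proof}

\section{Unknotted solid tori}\label{sec:tori}

If $A$ is a $\nu$-annulus for $\ell\in\mathcal L$, let $E(A)$ be its closed
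side corresponding to $e_\ell$. Define
\[
\hU_\nu=\hX\setminus\bigcup_A E(A),
\]
where $A$ runs over \emph{all} $\nu$-annuli for all $\ell\in\mathcal L$.
This set is $G_0$-invariant, and we put $U_\nu=\hU_\nu/G_0\subset Y$.

\begin{lemma}\label{lem:U}
The sets $U_\nu$ have the following properties.
\begin{enumerate}[\rm (i)]
\item The covering map $\rho\colon Y\to M$ is injective on $U_\nu$.
\item $U_{f_*\nu}=\widetilde f(U_\nu)$ for every $f\in\diff(M)$.
\item The set $\{(\nu,x)\mid x\in U_\nu\}$ is open in $\RM(M)\times Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in G\setminus G_0$, then $gx_0\notin P$, so some mirror $\ell$
strictly separates $x_0$ from $gx_0$. Let $A$ be a $\nu$-annulus for
$\ell$. Its two sides are $E(A)$ and $gE(g^{-1}A)$. The first misses
$\hU_\nu$ and the second misses $g\hU_\nu$, so $\hU_\nu\cap
g\hU_\nu=\emptyset$. This proves (i).

Part (ii) holds because $\widehat f$ takes the $\nu$-annuli for each mirror
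to the $f_*\nu$-annuli for the same mirror, preserving sides.

For (iii), suppose that $\nu_m\to\nu$, $x_m\to x$ and $x_m\in E(A_m)$,
where $A_m$ is a $\nu_m$-annulus. By Lemma~\ref{lem:annuli}(iii), only
finitely many mirrors occur. Lemma~\ref{lem:annuli}(ii) then gives a
$\nu$-annulus $A$ with $x\in E(A)$.
\end{proof}

To find solid tori in $U_\nu$, we use the following purely topological
lemma in place of \cite[Lemma 3.1]{so}. Corners are to be rounded wherever
they occur.

\begin{lemma}\label{lem:cut}
Let $A_1,\dots,A_k$ be properly embedded annuli in general position in
$N=D^2\times S^1$, each carrying $\pi_1(N)$, such that any two are disjoint
or meet in one essential circle. Let $H_i$ and $E_i$ be the closed sides of
$A_i$, and put $Q=H_1\cap\dots\cap H_k$.
\begin{enumerate}[\rm (i)]
\item The components of $Q$ are balls, apart from at most one solid torus,
whose core is isotopic in $N$ to the core of $N$.
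\item The solid torus is present if $Q\subset\Int N$ and there are unit
vectors $u_i\in\R^2$ such that
\begin{enumerate}[\rm (a)]
\item $u\cdot u_i>0$ for all $(u,t)\in E_i\cap\partial N$, and
\item $E_i\cap E_j=\emptyset$ whenever the angle between $u_i$ and $u_j$ is
at least $2\pi/3$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $k$, starting from $Q=N$. Put $Q'=N\cap
H_1\cap\dots\cap H_{k-1}$ and $S=A_k\cap Q'$. For $i<k$, the set $A_k\cap
H_i$ is empty or an essential subannulus of $A_k$. So if $S$ contains an
inessential circle of $A_k$, it contains the disk that the circle bounds,
and if it contains two disjoint essential circles, it contains the annulus
between them. Hence $S$ consists of disks and at most one essential
annulus.

Cut $Q'$ along $S$, beginning with the annulus if there is one. The annulus
lies in the solid torus of $Q'$ and is bounded by longitudes, so it divides
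that solid torus into two, each with core isotopic to the original core. A
disk cuts a ball into balls. It cuts a solid torus either into a ball, or
into a ball and a solid torus with isotopic core. We thus end with balls
and at most two solid tori. If there are two, each contains a copy of the
annulus in its boundary, so they lie on opposite sides of $A_k$. Since $Q$
is the union of the pieces lying in $H_k$, this proves (i).

For (ii), define $\Phi\colon N\to\R^2$ by
\[
\Phi(x)=\sum_i\operatorname{dist}(x,H_i)\,u_i .
\]
If $x\notin Q$, then some coefficient is positive. By (b), the $u_i$ with
positive coefficients make pairwise angles less than $2\pi/3$. So $0$ is
not in the convex hull of any three of them, nor therefore of all of them,
and $\Phi(x)\neq0$. By (a), $\Phi(u,t)\cdot u>0$ on $\partial N$, so $\Phi$
has winding number one on a meridian of $N$. The meridian is thus essential
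in $N\setminus Q$. By van Kampen's theorem, this is impossible if $Q$ is
empty or a disjoint union of balls.
\end{proof}

Call a smooth compact solid torus $V\subset Y$ \emph{unknotted} if
$Y\setminus\Int V$ is diffeomorphic to $\partial V\times[0,\infty)$.

\begin{prop}\label{prop:tori}
Each $U_\nu$ contains an unknotted solid torus. Any finitely many unknotted
solid tori in $U_\nu$ lie in the interior of a single unknotted solid torus
in $U_\nu$.
\end{prop}

\begin{proof}
We first reduce to finitely many annuli. For fixed $\ell\in\mathcal L$, the
sets $E(A)$ are nested, by Lemma~\ref{lem:annuli}(i). Choose a
nondecreasing sequence of them whose union is dense in the union of all.
The limit given by Lemma~\ref{lem:annuli}(ii) is closed and contains every
term, so it is a largest one, $E_\ell$. By Lemma~\ref{lem:annuli}(iii),
removing from $\hX$ the $E_\ell$ for the sides of $P$ leaves a bounded set,
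and this meets only finitely many other $E_\ell$. Thus
\begin{equation}\label{eq:finite}
\hU_\nu=\hX\setminus(E_1\cup\dots\cup E_k),\qquad E_i=E_{\ell_i}=E(A_i),
\end{equation}
for a $G_0$-invariant family of distinct mirrors $\ell_i\in\mathcal L$ that
includes the sides of $P$. The group $G_0$ permutes the $\ell_i$ freely,
since it rotates the vectors $u_i=u_{\ell_i}$.

Next we make the annuli vertical near infinity. The flow of a bounded
time-dependent vector field carries $E_i$ to $\sigma^{-1}(e_{\ell_i})$.
Multiply the field by a function with values in $[0,1]$ that is $0$ on a
$G_0$-invariant compact set $K$ and $1$ outside a larger compact set, and
replace $E_i$ and $A_i$ by their images under the new flow. Do this for one
index in each $G_0$-orbit, and extend equivariantly. Now $E_i$ agrees with
$\sigma^{-1}(e_{\ell_i})$ outside a compact set. The sides of the old and
new annuli project into the $C'$-neighborhoods of their half-planes, with
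$C'$ independent of $K$. So the sets $A_i\cap A_j$ for $i\neq j$ and the
right side of \eqref{eq:finite}, old and new, lie in a compact set
independent of $K$. We choose $K$ to contain it, and then none of these
sets has changed.

Let $N\cong D^2\times S^1$ be the preimage of a disk centered at $x_0$, so
large that $\Int N$ contains all the compact sets just mentioned and meets
every $A_i$. Replace $A_i$ and $E_i$ by their intersections with $N$, so
that each $A_i$ is now a compact annulus. Condition (a) of
Lemma~\ref{lem:cut} holds by \eqref{eq:acute}. To check (b), suppose that
$u_i$ and $u_j$ make an angle of at least $2\pi/3$. By
Lemma~\ref{lem:angle}, $E_i\cap E_j\cap\partial N=\emptyset$. Both boundary
circles of $A_j$ then lie outside $E_i$, so $A_j$ cannot cross $A_i$ in a
single essential circle, and hence misses $E_i$. The connected set $E_i$
misses the frontier of $E_j$ and is not contained in $E_j$, so $E_i\cap
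E_j=\emptyset$.

Enlarge each $E_i$ slightly by pushing $A_i$ off itself, equivariantly and
into general position. This is possible because $G_0$ acts freely both on
$N$ and on the indices: we need only make an immersed surface in $N/G_0$
self-transverse. A small enough push preserves (a), (b) and the pattern of
pairwise intersections, and keeps the $E_i$ away from the preimages of the
given solid tori. Now $Q\subset\hU_\nu\subset\Int N$, and
Lemma~\ref{lem:cut} shows that $Q$ has exactly one solid torus component
$\widehat V$. By uniqueness it is $G_0$-invariant. The preimage of each
given solid torus is connected and carries $\pi_1(\hX)$, so it lies in
$\Int\widehat V$.

Finally, $N\setminus\Int\widehat V\cong T^2\times[0,1]$. Its quotient by
$G_0$ is irreducible and has two boundary tori, the inclusion of each being
an isomorphism on $\pi_1$. So the quotient is also a product
\cite[Theorem 10.2]{he}. As $N/G_0$ is an unknotted solid torus, so is
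$\widehat V/G_0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix $\nu_0\in\RM(M)$ and an unknotted solid torus $W\subset U_{\nu_0}$. The
next lemma is a form of Gabai's Coarse Torus Isotopy Theorem
\cite[Theorem 4.6]{ga2}; compare \cite[Lemma 4.1]{ms}.

\begin{lemma}\label{lem:nested}
For any continuous $f\colon S^n\to\diff(M)$, there are a triangulation of
$B^{n+1}$ and an unknotted solid torus $V_s\subset Y$ for each closed
simplex $s$, such that
\begin{enumerate}[\rm (i)]
\item $\rho$ is injective on $V_s$,
\item $\widetilde f_y(W)\subset\Int V_s$ for $y\in s\cap S^n$, and
\item $V_{s'}\subset V_s$ if $s'$ is a face of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $y\mapsto(f_y)_*\nu_0$ extends to a continuous map $\nu\colon
B^{n+1}\to\RM(M)$. For $y\in S^n$, the unknotted solid torus $\widetilde
f_y(W)$ lies in $U_{\nu(y)}$, by Lemma~\ref{lem:U}(ii).

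We choose successively finite families $\mathcal D_0,\dots,\mathcal
D_{n+1}$ of compact subsets of $B^{n+1}$, the relative interiors of each
family covering $B^{n+1}$, and an unknotted solid torus $V(D)$ for each
member $D$, so that
\begin{enumerate}[(a)]
\item $V(D)\subset U_{\nu(z)}$ for all $z\in D$,
\item $\widetilde f_y(W)\subset\Int V(D)$ for all $y\in D\cap S^n$, and
\item $V(D')\subset V(D)$ if $D$ meets a member $D'$ of an earlier family.
\end{enumerate}
Suppose that the earlier families have been chosen, and let $z\in B^{n+1}$.
Proposition~\ref{prop:tori} gives an unknotted $V\subset U_{\nu(z)}$ whose
interior contains $V(D')$ for every earlier $D'$ containing $z$, and also
contains $\widetilde f_z(W)$ if $z\in S^n$. A small compact neighborhood
$D$ of $z$ misses the other earlier sets, and misses $S^n$ if $z\notin
S^n$. If $D$ is small enough, then $V(D)=V$ satisfies (a)--(c), by
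Lemma~\ref{lem:U}(iii) and the continuity of $f$. Finitely many such $D$
form the next family.

Triangulate $B^{n+1}$ so finely that each simplex lies in a member of every
family. For a $j$-simplex $s$, choose $D\in\mathcal D_j$ containing $s$,
and put $V_s=V(D)$. Then (i)--(iii) follow from (a)--(c) and
Lemma~\ref{lem:U}(i).
\end{proof}

\begin{prop}\label{prop:inject}
The homomorphism $\lambda\colon\diff(M)\to\diff(M')$ is injective on
$\pi_n$ for every $n\geq1$.
\end{prop}

\begin{proof}
Write $\Emb$ for spaces of smooth embeddings. Let $f\colon S^n\to\diff(M)$
be a based map such that $\lambda\circ f$ extends over $B^{n+1}$. Lifting
the extension to $Y$ and restricting to $W$, we obtain a map
\[
\iota\colon B^{n+1}\longrightarrow\Emb(W,Y),\qquad
\iota_y=\widetilde f_y|_W\ \text{ for } y\in S^n.
\]

If $V$ is unknotted, then shrinking the product end of $Y$ gives an isotopy
of embeddings $Y\to Y$ that starts at the identity, keeps $\Int V$ inside
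itself, and ends with image in $\Int V$. So the inclusion $\Emb(W,\Int
V)\to\Emb(W,Y)$ is a homotopy equivalence.

Take the triangulation and solid tori of Lemma~\ref{lem:nested}. We deform
$\iota$ relative to $S^n$, by induction over the skeleta, until
$\iota(s)\subset\Emb(W,\Int V_s)$ for every simplex $s$. For $s\subset S^n$
this holds already, by (ii). For any other $s$, the induction hypothesis
and (iii) give $\iota(\partial s)\subset\Emb(W,\Int V_s)$. By the preceding
paragraph, $\iota|_s$ can be deformed into this subspace relative to
$\partial s$, and the deformation extends over the higher skeleta.

Now (i) shows that every $\rho\circ\iota_z$ is an embedding of $W$ in $M$.
Hence $f$ becomes null-homotopic after composition with the restriction map
\[
\diff(M)\longrightarrow\Emb(W,M),\qquad g\longmapsto g\circ\rho|_W.
\]
This map is a fibration onto a component of $\Emb(W,M)$ \cite{pa1,ce}. Its
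fiber is a union of components of $\Diff(M\ \mathrm{rel}\ \rho(W))$, which
is homotopy equivalent to $\Diff(N\ \mathrm{rel}\ \partial N)$ for
$N=M\setminus\Int\rho(W)$. Since $M$ is irreducible and $\rho(W)$ contains
a loop that is essential in $M$, the manifold $N$ is irreducible, and hence
Haken. By Theorem~\ref{thm:haken}(ii), $\pi_n$ of the fiber vanishes. So
the restriction map is injective on $\pi_n$, and $f$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Section~\ref{sec:sketch} reduced the theorem to the case of three cone
points. In that case the composition
\[
S^1\stackrel{\varphi}{\longrightarrow}\diff(M)
\stackrel{\lambda}{\longrightarrow}\diff(M')
\]
is the circle action on $M'$, whose regular orbit generates the center of
$\pi_1(M')$. By Theorem~\ref{thm:haken}(i), it is an isomorphism on all
homotopy groups. So $\lambda$ is surjective on homotopy groups, and by
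Proposition~\ref{prop:inject} it is bijective on them. The same is then
true of $\varphi$. Since $\diff(M)$ has the homotopy type of a CW-complex,
$\varphi$ is a homotopy equivalence.
\end{proof}

\end{document}
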